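# Beyond Finiteness: the Power Series of Simply Typed Recursive λ-terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finiteness structures guarantee that normalizing the Taylor expansion of a non-deterministic λ-term involves only finite sums. With recursion the sums become infinite, and one wants to know what they converge to.

We answer this question for simply typed recursive terms that generate words. A series is definable with positive rational weights iff it is lower semicomputable, its support is a higher-order language, and its non-zero coefficients are at least the inverse of an elementary function. It is definable with a fair coin iff, in addition, its total mass is at most 1. With signed weights and absolute convergence one obtains exactly the differences of finite lower semicomputable series, already at order two.

In particular, the termination probabilities of probabilistic recursion schemes of order two are exactly the lower semicomputable reals of $[0,1]$. They cannot be approximated, which answers a question of Kobayashi, Dal Lago and Grellois, and almost sure termination is $\Pi^0_2$-complete.

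## 1 Introduction

Quantitative semantics interprets a program as a power series. In the presentation of Ehrhard and Regnier [7], a λ-term $M$ is expanded into a linear combination $M^*$ of resource terms, and the coefficient of a normal resource term $s$ in the denotation of $M$ is

$$\sum_t M^*_t\cdot \mathrm{NF}(t)_s. \tag{1}$$

When $M$ is non-deterministic, this sum may have infinitely many non-zero terms.

One response is to exclude that situation. This is the purpose of finiteness spaces [5], which allow coefficients in any field. The sums (1) are finite for terms typable in System F (Ehrhard [6]), for strongly normalizing terms (Pagani, Tasson and Vaux [18]), and for weakly normalizing ones (Vaux [22]). The main theorem of [18] also explains the price of the method: for suitable tests, finiteness is equivalent to strong normalization.

The other response is to keep recursion and let the sums converge in the reals, as in probabilistic coherence spaces [4] and weighted relational models [14]. These models assign a series to every program, but they do not say which series arise. For untyped terms one expects the full strength of computability theory. The interesting case is the simply typed calculus with recursion and *no data types*, that is, higher-order recursion schemes. Its qualitative behaviour is decidable [17]. In particular, one can decide whether a given result is produced at all, and whether it is produced in finitely many ways.

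Much less is known about its quantitative behaviour. At order one, termination probabilities are algebraic numbers and can be computed [8,13]. Kobayashi, Dal Lago and Grellois [13] proved that almost sure termination is undecidable at order two. Their reduction from Hilbert's tenth problem leaves an arbitrarily small gap between positive and negative instances, and they asked whether termination probabilities can nevertheless be computed to any precision. Decidable subclasses have since been studied [15]. The recent undecidability of tree equivalence for schemes [23] also concerns exact equality, and does not address approximation.

This paper determines the series on words that schemes define. There are three necessary conditions: the coefficients can be approximated from below, the support is the language of a scheme, and a non-zero coefficient cannot be too small. We prove that they are sufficient (Theorem 7). Thus Chaitin's halting probability, and Levin's universal distribution on words, are *exactly* realized by simply typed programs of order two whose only primitive, besides output, is a fair coin.

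The proof starts by storing integers in the biases of coins. Biases already serve as data in [13]. Comparing integers by a contest between unlikely events goes back to Freivalds [9] and Condon and Lipton [2], and simulating a counter machine with summable errors appears in [20]. The resulting errors cannot be eliminated, because supports are decidable. We compensate for them instead: by the recursion theorem, the simulated machine computes the error probabilities of its own simulation and corrects them. The correction uses the geometric mixture of Keane and O'Brien's Bernoulli factory [11]. The exact coins so obtained then steer an arbitrary scheme.

$$\text{coin arithmetic}\ \overset{\text{Lem. 13}}{\Longrightarrow}\ \begin{matrix}\text{computation with}\\ \text{bounded error}\end{matrix}\ \overset{\text{Th. 14}}{\Longrightarrow}\ \text{exact coins}\ \overset{\text{Lem. 16}}{\Longrightarrow}\ \begin{matrix}\text{exact walks}\\ \text{on trees}\end{matrix}\ \overset{\text{Th. 17}}{\Longrightarrow}\ \text{definability}$$

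*Fig. 1. Outline of the construction.*

**Contents.** Section 2 defines schemes and their series, and states the main theorem. Section 3 proves necessity. Sufficiency occupies Sections 4 to 6, following Figure 1. Section 7 draws the consequences for termination probabilities, for convergence, and for coefficients in the field of reals.

## 2 Preliminaries

### 2.1 Recursion schemes

Types are given by $A ::= o \mid A\to A$, with $\mathrm{ord}(o)=0$ and $\mathrm{ord}(A\to B)=\max(\mathrm{ord}(A)+1,\mathrm{ord}(B))$. Fix a finite, possibly empty, alphabet $\Sigma$. The *terminals* are:

- an end marker $\mathsf e:o$;
- the letters $a:o\to o$, for $a\in\Sigma$;
- the sum $+:o\to o\to o$;
- the scalars $q:o\to o$, for positive rationals $q$.

A *scheme* $G$ has finitely many typed non-terminals, including a start symbol $S:o$. Each non-terminal has one equation $F\,x_1\cdots x_n=M$, where $M:o$ is built by application from terminals, non-terminals and the $x_i$. The *order* of $G$ is the greatest order of a non-terminal. By λ-lifting, schemes are a notation for simply typed λ-terms with fixed points.

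Unfolding the equations from $S$ produces a possibly infinite tree $T(G)$ labelled by terminals, with a special label $\bot$ where unfolding never produces a terminal. By a *leaf* we always mean a node labelled $\mathsf e$. The depth of a node $\nu$ is $|\nu|$. Its children are $\nu0$ and, if it is binary, $\nu1$. A leaf *spells* the word formed by the letters on its branch. Its *weight* is the product of the scalars on that branch.

A scheme is *probabilistic* if sums and scalars occur only in the combination $M\oplus N:=\frac12M+\frac12N$. A ground term then has a random *run*. A head non-terminal is unfolded, $\oplus$ chooses an argument fairly, $a\,M$ emits $a$ and continues with $M$, and $\mathsf e$ stops. Arguments are passed unevaluated.

**Example 1.** The order-one scheme $S=F\,\mathsf e$, $F\,x=x\oplus F(F(F\,x))$ stops with probability $(\sqrt5-1)/2$. The order-two scheme
$$S=F\,H,\qquad H\,x\,y=x\oplus y,\qquad F\,s=s\,\mathsf e\,(F\,(Q\,s)),\qquad Q\,s\,x\,y=s\,(s\,x\,y)\,y$$
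stops with probability $1-\prod_{n\ge0}(1-2^{-2^n})$.

### 2.2 Series and Taylor expansion

**Definition 2.** The *series* of $G$ is the map $[\![G]\!]:\Sigma^*\to[0,\infty]$ sending $w$ to the sum of the weights of the leaves that spell $w$. The *support* of a series $f$ is $\{w\mid f(w)\ne0\}$, and its *mass* is $\sum_w f(w)$. A *higher-order language* is the support of the series of a scheme.

For probabilistic $G$, the number $[\![G]\!](w)$ is the probability of emitting $w$ and stopping. When $\Sigma$ is empty, the series is a single number, the *termination probability*.

A fixed-point combinator turns $G$ into a λ-term with sums and scalars. By the commutation of Taylor expansion with Böhm trees [3,21], $[\![G]\!](a_1\cdots a_n)$ is the coefficient (1) of the linear resource term $\langle a_1\rangle[\cdots\langle a_n\rangle[\mathsf e]\cdots]$. When $\Sigma$ is empty, this coefficient is the whole normal form. This reading motivates Definition 2, but no proof below depends on it.

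We use two results on monadic second-order logic (MSO).

**Theorem 3 ([17,1]).** Let $G$ be a scheme.

1. It is decidable whether $T(G)$ satisfies a given MSO sentence.
2. For each MSO formula $\varphi(x)$, some scheme, over an enlarged set of terminals, generates $T(G)$ with the nodes satisfying $\varphi$ marked.

**Remark 4.** By the first item, higher-order languages are decidable. Finiteness of a set of nodes is expressible in MSO, so it is also decidable whether the sum defining $[\![G]\!](w)$ has finitely many terms. Without scalars, this is the same as convergence. Corollary 21 shows that with scalars the two properties are far apart.

### 2.3 Semicomputable and tame series

The closest earlier result is the following.

**Theorem 5 ([13]).** It is undecidable whether a probabilistic scheme of order two has termination probability 1.

Our statement needs two notions. Put $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. We call a function of $n$ *elementary* if it is bounded by $\exp_k(n+c)$ for some $k,c\in\mathbb N$.

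**Definition 6.** Let $f:\Sigma^*\to[0,\infty]$.

- $f$ is *lower semicomputable* if $f(w)=\sup_i g(w,i)$ for a computable function $g$ with non-negative rational values, non-decreasing in $i$.
- For $k\ge2$, $f$ is *$k$-tame* if there is $c\in\mathbb N$ such that $f(w)\ge1/\exp_k(|w|+c)$ for all $w$ in its support. It is *tame* if it is $k$-tame for some $k$.

A real-valued function is *computable* if its values can be computed to any requested precision.

**Theorem 7.** Let $f:\Sigma^*\to[0,\infty]$.

1. $f$ is the series of a scheme iff it is lower semicomputable, tame, and its support is a higher-order language.
2. $f$ is the series of a probabilistic scheme iff it satisfies these three conditions and has mass at most 1.
3. If $f$ is lower semicomputable, 2-tame and has regular support, then the scheme in item 1 can be chosen of order at most two. So can the scheme in item 2, when the mass is at most 1. These schemes are computable from a program approximating $f$, an automaton for its support and the constant $c$.

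Necessity is Corollary 9. The rest is Theorem 17 and Corollary 18.

## 3 Definable Series Are Tame

A word produced by a scheme is produced at an elementary depth. Bounds of this kind are known from pumping lemmas [12]. We prove the form we need, which is used again in Section 6. The *trace* of a node is the sequence of pairs (terminal, direction) leading to it.

**Lemma 8.** For every scheme $G$ there is an elementary function $h$ with the following property. If a finite automaton with $n$ states accepts the trace of some leaf of $T(G)$, then it accepts the trace of a leaf of depth at most $h(n)$.

*Proof.* Interpret $o$ as the powerset of the set of states, and arrow types as lattices of monotone maps. Interpret $\bot$ as $\emptyset$ and $\mathsf e$ as the set of final states. Any other terminal $g$ sends the sets $(P_d)_d$ to the set of states having, for some direction $d$, a transition labelled $(g,d)$ into $P_d$. The value of a finite tree is then the set of states from which the trace of one of its leaves is accepted.

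Let $G_i$ be the simply typed λ-term obtained from $S$ by $i$ simultaneous unfoldings of all non-terminals, the remaining ones being replaced by $\lambda\vec x.\bot$. The normal forms $T_i$ of the $G_i$ are finite prefixes of $T(G)$, and they exhaust it. The value of $G_i$, hence of $T_i$, is the $S$-component of the $i$-th iterate of the equations from the least element.

These iterates are stationary from $H$ on, where $H$ is the cardinality of the product of the lattices interpreting the non-terminals. So if $T(G)$ has an accepted leaf, then $T_H$ has one.

For fixed $G$, the number $H$ is elementary in $n$. The size of $G_H$ is at most exponential in $H$, and the orders of its subterms are bounded independently of $H$. At bounded order, the size of a normal form is elementary in the size of the term [19]. This bounds the depth of $T_H$. ∎

**Corollary 9.** The series of a scheme is lower semicomputable and tame. If the scheme is probabilistic, the series has mass at most 1.

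*Proof.* The leaves can be enumerated with their words and weights, which gives lower semicomputability. Let $q$ be the minimum of 1 and the scalars of $G$. An automaton with $|w|+1$ states accepts the traces that spell $w$. By Lemma 8, either $[\![G]\!](w)=0$ or $[\![G]\!](w)\ge q^{h(|w|+1)}$. In the probabilistic case, the coefficients are probabilities of disjoint events. ∎

## 4 Coins Compute with Bounded Error

All equations in this section and the next are probabilistic and of order at most two. Write $C=o\to o\to o$.

**Definition 10.** A closed term $s:C$ is a *coin of bias $p$* if, for fresh ground constants $x$ and $y$, the run of $s\,x\,y$ emits nothing, reaches $x$ with probability $p$ and reaches $y$ with probability $1-p$. The coin has *value* $v\in\mathbb Z$ if $p/(1-p)=2^v$.

A ground argument is not inspected until it comes into head position. Hence a run that arrives at $s\,M\,N$ continues with $M$ or $N$, with probabilities $p$ and $1-p$, independently of its past. For a coin of value $v\ne0$, the less likely outcome has probability at most $2^{-|v|}$.

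Consider the equations
$$\begin{aligned}
\mathsf{Zero}\,x\,y&=x\oplus y,\\
\mathsf{One}\,x\,y&=x\oplus(y\oplus\mathsf{One}\,x\,y),\\
\mathsf{Neg}\,s\,x\,y&=s\,y\,x,\\
\mathsf{Add}\,s\,t\,x\,y&=s\,\big(t\,x\,(\mathsf{Add}\,s\,t\,x\,y)\big)\,\big(t\,(\mathsf{Add}\,s\,t\,x\,y)\,y\big).
\end{aligned}$$

**Lemma 11.** $\mathsf{Zero}$ and $\mathsf{One}$ are coins of values 0 and 1. If $s$ and $t$ are coins of values $v$ and $v'$, then $\mathsf{Neg}\,s$ and $\mathsf{Add}\,s\,t$ are coins of values $-v$ and $v+v'$.

*Proof.* The claims on $\mathsf{Zero}$ and $\mathsf{Neg}$ are immediate. A round of $\mathsf{One}$ gives $x$ with probability $1/2$, gives $y$ with probability $1/4$, and otherwise restarts.

Let $p,p'\in(0,1)$ be the biases of $s$ and $t$. A round of $\mathsf{Add}\,s\,t$ gives $x$ with probability $pp'$, gives $y$ with probability $(1-p)(1-p')$, and otherwise restarts. So it ends almost surely, and the ratio of the probabilities of the two outcomes is $2^v2^{v'}$. ∎

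We abbreviate $\mathsf{Add}\,s\,t$ as $s\boxplus t$, and $s\boxplus\mathsf{Neg}\,t$ as $s\boxminus t$. For a fixed $n\in\mathbb N$, the term $ns$ is the $n$-fold $\boxplus$-sum of $s$, with $0s=\mathsf{Zero}$.

Given a coin $u$ of value $U\ge1$, called the *unit*, a coin *represents* $n\in\mathbb Z$ if its value is $nU$. Doubling all coins preserves the integers represented, and makes tests more reliable.

**Lemma 12.** Let $g:\mathbb N^r\to\{0,1,2\}$ be primitive recursive. There is a non-terminal $F_g$ such that, whenever $u$ has value $U\ge1$ and $\vec s$ represents $\vec n\in\mathbb N^r$, the run of $F_g\,u\,\vec s\,x_0\,x_1\,x_2$

1. almost surely reaches one of $x_0,x_1,x_2$;
2. reaches $x_{g(\vec n)}$ with probability at least $1-2^{1-U}$.

The distribution of the outcome depends only on $U$ and $\vec n$.

*Proof.* We use programs over finitely many counters ranging in $\mathbb Z$. An instruction increments a counter, decrements one, branches on whether a counter is positive, or returns 0, 1 or 2.

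The function $g$ is computed by a loop program [16]. Implement each loop with a private counter $c$, in the form
$$\textbf{while } c>0\textbf{ do }(c:=c-1;\ P),\qquad\text{where $P$ does not modify $c$.}$$
Clearing and copying a counter can be done with loops of the same form. By induction on the nesting of loops, the resulting program returns *from every instruction and all integer contents of the counters*.

Associate a non-terminal $F_l$ with each instruction $l$. Its parameters are the unit $u$, one coin $s_i$ for each counter, and $\vec x=x_0x_1x_2$.

- If $l$ increments counter $i$ and jumps to $l'$, put $F_l\,u\,\vec s\,\vec x=F_{l'}\,u\,s_1\cdots(s_i\boxplus u)\cdots\vec x$. For a decrement, use $\boxminus$.
- If $l$ returns $b$, put $F_l\,u\,\vec s\,\vec x=x_b$.
- If $l$ jumps to $l'$ when counter $i$ is positive, and to $l''$ otherwise, put
$$F_l\,u\,\vec s\,\vec x=(2s_i\boxminus u)\ \big(F_{l'}\,(2u)\,(2\vec s)\,\vec x\big)\ \big(F_{l''}\,(2u)\,(2\vec s)\,\vec x\big).$$

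The non-terminal $F_g$ calls the first instruction, with $\mathsf{Zero}$ for the auxiliary counters.

Whichever branches are taken, the coins represent integers, and these are updated exactly. Number the tests of a run from 0. At test $j$ the unit has value $2^jU$. If the tested counter holds $m$, the coin that is tossed has value $(2m-1)2^jU$. This is at least $2^jU$ when $m>0$, and at most $-2^jU$ otherwise. So the probability that test $j$ occurs and takes the wrong branch is at most $2^{-2^jU}\le2^{-U-j}$.

Summing over $j$ gives item 2. By the Borel–Cantelli lemma, almost surely only finitely many tests go wrong. After the last of them, the run follows the program from some configuration, so it returns. This gives item 1. Finally, all branching probabilities are determined by the values of the coins. ∎

We pass to partial recursive functions by restarting with larger and larger time bounds. Each attempt receives exact inputs, so an error does not corrupt later attempts.

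Let $(\varphi_e)$ be a standard enumeration of the binary partial recursive functions. Put $g(e,n,j,i)=b$ if machine $e$ on input $(n,j)$ halts within $i$ steps with output $b\in\{0,1\}$, and $g(e,n,j,i)=2$ otherwise. This function is primitive recursive. With $\vec s=s_1s_2s_3$, define
$$\mathsf{Run}\,u\,\vec s\,t\,x_0\,x_1=F_g\,u\,\vec s\,t\,x_0\,x_1\,\big(\mathsf{Run}\,(2u)\,(2\vec s)\,(2(t\boxplus u))\,x_0\,x_1\big).$$

**Lemma 13.** Suppose that $u$ has value $U\ge1$, that $\vec s$ represents $(e,n,j)$, and that $\varphi_e(n,j)=b\in\{0,1\}$. Then $\mathsf{Run}\,u\,\vec s\,\mathsf{Zero}$ is a coin, and it selects $x_b$ with probability at least $1-2^{2-U}$. Its bias depends only on $(U,e,n,j)$. A single algorithm approximates this bias to any precision, for all such tuples.

*Proof.* Attempt $i$ evaluates $g(e,n,j,i)$ with a unit of value $2^iU$. It ends almost surely, and errs with probability at most $2^{1-2^iU}$. These bounds sum to at most $2^{2-U}$, and a run without errors reaches $x_b$.

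Once $i$ exceeds the halting time, only an error leads to a further attempt. The probability of this tends to 0, so the run ends almost surely.

The dependence on values alone follows from Lemma 12. To approximate the bias within $\delta$, take for $u$ and $\vec s$ the appropriate multiples of $\mathsf{One}$, and enumerate finite runs until their total probability exceeds $1-\delta$. ∎

## 5 Computable Coins Are Exactly Definable

We now turn bounded error into exact probabilities. The coin below draws an index $j$ with probability $\frac14(\frac34)^j$, and then asks a machine for a bit. The machine chooses its $j$-th bit so as to compensate for the actual biases, errors included, at the smaller indices.

**Theorem 14.** Let $I\subseteq\mathbb N$ be decidable. Let $U:I\to\mathbb N$ and $\pi:I\to\mathbb R$ be computable, with
$$U(n)\ge6\qquad\text{and}\qquad 2^{2-U(n)}\le\pi(n)\le1-2^{2-U(n)}.$$
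There is a non-terminal $\mathsf{Flip}:C\to C\to C$, defined by probabilistic equations of order at most two, with the following property. If $n\in I$ and the coins $u,y$ have values $U(n)$ and $nU(n)$, then $\mathsf{Flip}\,u\,y$ is a coin of bias exactly $\pi(n)$. The equations are computable from programs for $U$ and $\pi$.

*Proof.* Let $p_j(e,n)$ be the bias given by Lemma 13 for the tuple $(U(n),e,n,j)$, whenever $\varphi_e(n,j)\in\{0,1\}$. As far as these numbers are defined, put
$$\xi_0=\pi(n),\qquad \xi_{j+1}=\frac{4\xi_j-p_j(e,n)}3. \tag{2}$$

Define a partial recursive function $\psi(e,n,j)$ as follows. Using (2) and the algorithm of Lemma 13 for $p_0,\dots,p_{j-1}$, try to compute a rational within $1/6$ of $\xi_j$. Return 0 if this rational is at least $1/2$, and 1 otherwise. By Kleene's recursion theorem we can compute an index $e$ such that $\varphi_e(n,j)\simeq\psi(e,n,j)$ for all $n$ and $j$. Fix this $e$.

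Fix $n\in I$, and write $p_j=p_j(e,n)$ and $\delta=2^{2-U(n)}$, so that $\delta<1/9$. We prove by induction on $j$ that
$$\varphi_e(n,i)\in\{0,1\}\ \text{ for all } i<j,\qquad\text{and}\qquad \xi_j\in[\delta,1-\delta].$$
For $j=0$ this is the hypothesis on $\pi$. Assume it for $j$. Lemma 13 applies to every $i<j$, so the computation of $\psi(e,n,j)$ terminates. There are two cases.

- If it returns 0, then $\xi_j\in[\frac13,1-\delta]$ and $p_j\in[1-\delta,1]$. Hence $\xi_{j+1}\in[\frac19,1-\delta]$.
- If it returns 1, then $\xi_j\in[\delta,\frac23]$ and $p_j\in[0,\delta]$. Hence $\xi_{j+1}\in[\delta,\frac89]$.

This completes the induction. Iterating (2) gives
$$\pi(n)=\sum_{j<J}\tfrac14\left(\tfrac34\right)^jp_j+\left(\tfrac34\right)^J\xi_J .$$
The $\xi_J$ are bounded, so $\pi(n)=\sum_j\frac14(\frac34)^jp_j$.

It remains to program this mixture. Abbreviating $\mathsf{Mix}\,u\,y\,(t\boxplus u)\,x_0\,x_1$ as $N$, put
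$$\begin{aligned}
\mathsf{Mix}\,u\,y\,t\,x_0\,x_1&=\big(\mathsf{Run}\,u\,(eu)\,y\,t\,\mathsf{Zero}\,x_0\,x_1\oplus N\big)\oplus N,\\
\mathsf{Flip}\,u\,y\,x_0\,x_1&=\mathsf{Mix}\,u\,y\,\mathsf{Zero}\,x_0\,x_1 .
\end{aligned}$$
With probability $\frac14(\frac34)^j$, the run calls $\mathsf{Run}$ on coins representing $(e,n,j)$. That call is a coin of bias $p_j$. Hence $\mathsf{Flip}\,u\,y$ is a coin of bias $\pi(n)$. ∎

## 6 Tame Series Are Definable

To define a series $f$, we take a tree whose leaves spell the support of $f$, and walk down it using exact coins. The tree enforces the support, and the coins determine the coefficients.

Call a tree *trim* if its labels are among $+$, $\mathsf e$ and the letters, and every node has a leaf at or below it. If a scheme generates a trim tree, then the set of nodes is decidable and the labelling is computable, because $\bot$ does not occur.

**Lemma 15.** Every non-empty higher-order language $L$ is the set of words spelled in a trim tree generated by a scheme. If $L$ is regular, a scheme of order zero can be computed from an automaton for $L$.

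*Proof.* Take a scheme with support $L$. Prefix each right-hand side with the scalar 1, so that $\bot$ does not occur in the tree. Call a node *live* if it has a leaf at or below it. The root is live. By Theorem 3(2), applied twice, we can mark each sum according to which of its children are live.

Now replace the scalars by the identity, and each sum with exactly one live child by the projection onto that child. Erase the other marks. The new tree consists of the live nodes, with the replaced nodes contracted. A chain of replaced nodes is finite, because the distance to the nearest leaf decreases along it. So the new tree is trim and spells $L$.

If $L$ is regular, take a deterministic automaton, possibly partial, in which every state can reach a final state. Give each state the equation that sums its outgoing transitions, together with $\mathsf e$ if the state is final. ∎

Let $T$ be a trim tree, and let $\pi$ assign a number in $(0,1)$ to each binary node. The *$\pi$-walk* starts at the root. From a unary node it moves to the child. From a binary node $\nu$ it moves to $\nu0$ with probability $\pi(\nu)$, and to $\nu1$ otherwise.

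**Lemma 16.** Let $T$ be a trim tree generated by a scheme $G$. Suppose that $\pi$ is computable and that, for some $k\ge2$ and $c\in\mathbb N$,
$$\min(\pi(\nu),1-\pi(\nu))\ge 1/\exp_k(|\nu|+c)$$
at every binary node. Then there is a probabilistic scheme $G'$ such that $[\![G']\!](w)$ is the probability that the $\pi$-walk ends at a leaf spelling $w$. If $G$ has order zero and $k=2$, then $G'$ can be effectively chosen of order two.

*Proof.* Code nodes by $\#\mathrm{root}=1$ and $\#(\nu d)=2\,\#\nu+d$. We pass a state $(u,y,z)$ down the tree. At a node $\nu$ of depth $n$, the state satisfies the following invariant:

- the coin $u$ has value $2^{n+c+3}$;
- the coin $y$ represents $\#\nu$ for the unit $u$;
- $z$ is the Church numeral $n+c$.

The numeral serves only to increase precision when $k>2$. Put $A_0=C$ and $A_{i+1}=A_i\to A_i$. Give $z$ the type $A_k$, let $\mathbf 2_i:A_i$ be the Church numeral two, and let $\mathsf{Dbl}\,s=2s$. Define
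$$\mathsf{Amp}\,z\,s=z\,\mathbf 2_{k-1}\cdots\mathbf 2_2\,\mathsf{Dbl}\,s .$$
Application of Church numerals is exponentiation. So this term applies $\mathsf{Dbl}$ exactly $\exp_{k-2}(n+c)$ times, and multiplies the value of $s$ by $\exp_{k-1}(n+c)$. These auxiliary terms, and the successor $z^+$ of $z$, are given by non-recursive equations after η-expansion. When $k=2$ we omit $z$ and read $\mathsf{Amp}\,z\,s$ as $s$.

In both cases $\mathsf{Amp}\,z\,u$ has a value $U(\#\nu)$ which is computable from $\#\nu$ and is at least $8\exp_{k-1}(n+c)$. Thus $U(\#\nu)\ge6$ and $2^{2-U(\#\nu)}\le1/\exp_k(n+c)$. Let $\mathsf{Flip}$ be given by Theorem 14 for $U$ and $\pi$, on the set of codes of binary nodes.

Replace $o$ by $C\to C\to A_k\to o$ in all the types of $G$. Replace the terminals by the non-terminals
$$\begin{aligned}
\tilde{\mathsf e}\,u\,y\,z&=\mathsf e,\\
\tilde a\,x\,u\,y\,z&=a\,\big(x\,(2u)\,(4y)\,z^+\big),\\
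\tilde+\,x_0\,x_1\,u\,y\,z&=\mathsf{Flip}\,(\mathsf{Amp}\,z\,u)\,(\mathsf{Amp}\,z\,y)\ \big(x_0\,(2u)\,(4y)\,z^+\big)\ \big(x_1\,(2u)\,(4y\boxplus2u)\,z^+\big).
\end{aligned}$$
Each equation $F\,\vec x=M$ becomes $\tilde F\,\vec x\,u\,y\,z=\tilde M\,u\,y\,z$. The new start symbol applies $\tilde S$ to $u=y=2^{c+3}\mathsf{One}$ and to the numeral $c$.

Head unfolding of $\tilde M\,u\,y\,z$ follows that of $M$, and leaves the state untouched until a terminal of $G$ comes into head position. The three equations above then perform one step of the $\pi$-walk and restore the invariant. So the run of $G'$ follows the $\pi$-walk and emits the letters it meets.

Suppose finally that $G$ has order zero and $k=2$. We may assume that every right-hand side is $\mathsf e$, $a\,F'$ or $F_0+F_1$. Substitute the definitions of $\tilde{\mathsf e}$, $\tilde a$ and $\tilde+$ into the equations, and discard these three non-terminals. Each $\tilde F$ has type $C\to C\to o$, so the order is two. ∎

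It remains to find the walk. There are two obstacles: $f$ need not be computable, and every branch must be taken with a probability that is not too small. We deal with the first by using a new copy of the tree for each increment of $f$. We deal with the second by reserving a little mass at every leaf.

We use the following observation. If $g$ is lower semicomputable and its support is contained in a non-empty language $L$, there is a computable sequence $(w_t,q_t)_{t\in\mathbb N}$ with
$$w_t\in L,\qquad q_t\in\mathbb Q\cap[0,1],\qquad g(w)=\sum_{t:\,w_t=w}q_t . \tag{3}$$
Indeed, enumerate the increments of the approximations of $g$, split those larger than 1, and attach the zero increments to a fixed word of $L$.

**Theorem 17.** Let $f$ be lower semicomputable and tame, with mass at most 1 and with a higher-order language as support. Then $f$ is the series of a probabilistic scheme. If $f$ is 2-tame with regular support, the scheme can be effectively chosen of order at most two.

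*Proof.* Let $L$ be the support. If $L$ is empty, take $S=S$. Otherwise fix $k$ and $c$ such that $f(w)\ge1/\exp_k(|w|+c)$ on $L$.

Take the scheme of Lemma 15, with start symbol $S$, and add a new start symbol with the equation $S'=S+S'$. The resulting tree $T$ is trim. It has an infinite spine $\sigma_0,\sigma_1,\dots$, and the left subtree of $\sigma_t$ is a copy $T_t$ of the original tree.

*The reserve.* For a leaf $\eta$ of $T$, put
$$\beta(\eta)=\frac{4^{-|\eta|-1}}{\exp_k(|\eta|+c)} .$$
There are at most $2^n$ nodes at depth $n$. So the leaves deeper than $n$ contribute at most $2^{-n}$ in total, and the sum of $\beta$ over a decidable set of leaves is computable, uniformly in the set.

Let $B(w)$ be the sum of $\beta$ over the leaves that spell $w$. These leaves have depth at least $|w|$, so $B(w)\le1/\exp_k(|w|+c)$. Also $B(w)=0$ outside $L$. Hence $f-B$ is non-negative and lower semicomputable, with support in $L$. Decompose it as in (3).

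*Masses of leaves.* For each $t$, find by search a leaf $\eta_t$ of $T_t$ that spells $w_t$. Put $m(\eta_t)=\beta(\eta_t)+q_t$, and $m(\eta)=\beta(\eta)$ for all other leaves. Then
$$\sum_{\eta\text{ spells }w}m(\eta)=f(w). \tag{4}$$

*Masses of other nodes.* For a node $\nu$ of $T_t$, let $m(\nu)$ be the sum of the masses of the leaves at or below it. This is computable: it is a sum of reserves, plus $q_t$ if $\eta_t$ is among these leaves. On the spine, put
$$m(\sigma_t)=1-\sum_{t'<t}m(\text{root of }T_{t'}),$$
which is also computable.

The root of $T$ has mass 1, and the mass of each inner node is the sum of the masses of its children. By (4), the leaves have total mass at most 1. Hence every node, including those of the spine, has mass at least that of the leaves below it. In particular $0<m(\nu)\le1$ for all $\nu$.

*The walk.* At each binary node put $\pi(\nu)=m(\nu0)/m(\nu)$. This function is computable. The $\pi$-walk visits each node $\nu$ with probability $m(\nu)$. By (4), it ends at a leaf spelling $w$ with probability $f(w)$.

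We check the bound required by Lemma 16. Let $\nu'$ be a child of a binary node $\nu$ of depth $n$. An automaton with $n+2$ states accepts the traces that extend the trace of $\nu'$. Since $T$ is trim, Lemma 8 gives a leaf $\eta$ at or below $\nu'$ of depth at most $H=h(n+2)$. Therefore
$$\frac{m(\nu')}{m(\nu)}\ \ge\ m(\nu')\ \ge\ \beta(\eta)\ \ge\ \frac{4^{-H-1}}{\exp_k(H+c)} .$$
The inverse of the right-hand side is elementary in $n$, so Lemma 16 applies.

If $L$ is regular, the scheme for $T$ has order zero and $T$ has finitely many distinct subtrees. We can then take $H=n+d$ for a computable constant $d$. If moreover $k=2$, the right-hand side is at least $1/\exp_2(n+c')$ for a computable $c'$, and Lemma 16 gives order two. In this case every step is effective in the data listed in Theorem 7. ∎

**Corollary 18.** Every lower semicomputable tame series $f$ whose support is a higher-order language is the series of a scheme. If $f$ is 2-tame with regular support, the scheme can be effectively chosen of order at most two.

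*Proof.* Let $L\ne\emptyset$, $k$ and $c$ be as before. Put
$$b(w)=\frac{(2|\Sigma|+2)^{-|w|-1}}{\exp_k(|w|+c)}\quad\text{for }w\in L,$$
and $b(w)=0$ elsewhere. This series is computable by Remark 4. It has mass at most 1, and $b\le f$. Decompose $f-b$ as in (3).

Take a new letter $\natural$, and define
$$f'(\natural^tw)=4^{-t-1}\big(2^{-t-1}b(w)+q_t\cdot[w=w_t]\big)\qquad(t\in\mathbb N,\ w\in\Sigma^*),$$
with $f'=0$ on all other words. The series $f'$ is computable and $k$-tame, and its mass is at most $\sum_t2\cdot4^{-t-1}<1$. Its support $\natural^*L$ is a higher-order language, and is regular if $L$ is.

Theorem 17 gives a scheme for $f'$. Replace the letter $\natural$ by the scalar 4, and add a new start symbol equal to 4 times the old one. The order does not change, and the coefficient of $w$ becomes $\sum_t4^{t+1}f'(\natural^tw)=f(w)$. ∎

**Remark 19.** The scalar 4 can be replaced by the order-one definition $D\,x=x+x+x+x$. So all these series are obtained by adding the single scalar $\frac12$ to the non-deterministic calculus of [18].

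## 7 Conclusion

We close with three consequences of Theorem 7. The first concerns probabilistic programs.

**Corollary 20.** The termination probabilities of probabilistic schemes are exactly the lower semicomputable reals of $[0,1]$, and all of them occur at order at most two. For probabilistic schemes of order two:

1. for each rational $\delta\in(0,1)$, no algorithm distinguishes termination probability $\delta$ from termination probability 1;
2. no algorithm approximates the termination probability within any fixed error smaller than $1/2$;
3. almost sure termination is $\Pi^0_2$-complete.

*Proof.* Apply Theorem 7 with $\Sigma$ empty. Every series is then 2-tame with regular support, and the construction is effective given a positive lower bound on the coefficient.

For item 1, associate with a Turing machine the real that equals 1 if the machine halts and $\delta$ otherwise. It is lower semicomputable uniformly in the machine, and is at least $\delta$. Item 2 follows by taking $\delta$ small.

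For item 3, let $W_i$ be the $i$-th recursively enumerable set. The real $1-2^{-1-|W_i|}$ is lower semicomputable uniformly in $i$, and is at least $1/2$. It equals 1 iff $W_i$ is infinite, which is a $\Pi^0_2$-complete property. Conversely, a scheme terminates almost surely iff for every $n$ some finite set of terminating runs has probability greater than $1-2^{-n}$. ∎

Item 2 answers the question of [13] negatively. Item 3 sharpens Theorem 5: the problem is as hard as for probabilistic programs with unbounded arithmetic [10]. The order is optimal in all three items, since these problems are solvable at order one [8,13].

Theorem 7 also applies to Levin's universal distribution on $\{0,1\}^*$, which is lower semicomputable and bounded below by a constant multiple of $4^{-|w|}$. It is therefore the output distribution of a probabilistic scheme of order two.

The second consequence concerns the convergence of (1). It should be compared with the decidability of finiteness in Remark 4.

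**Corollary 21.** For schemes of order two with $\Sigma$ empty, the property $[\![G]\!]<\infty$ is $\Sigma^0_2$-complete.

*Proof.* The property says that some integer bounds all partial sums, so it is $\Sigma^0_2$. By Corollary 18 we can compute from $i$ a scheme of order two with coefficient $1+|W_i|$. This coefficient is finite iff $W_i$ is finite. ∎

The last consequence returns to coefficients in a field, the original motivation for finiteness structures. A *signed scheme* may also use negative rational scalars. It is *absolutely convergent* if, for every $w$, the weights of the leaves spelling $w$ are absolutely summable. Cancellation removes the conditions on support and size, and the hierarchy of orders collapses.

**Corollary 22.** A function $f:\Sigma^*\to\mathbb R$ is the series of an absolutely convergent signed scheme iff $f=g-h$ for lower semicomputable $g,h:\Sigma^*\to[0,\infty)$. Order two always suffices. In particular, every computable function $\Sigma^*\to\mathbb R$ is such a series.

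*Proof.* Given a scheme, let $g$ and $h$ collect the absolute weights of its positive and negative leaves respectively. Conversely, $g+1$ and $h+1$ are lower semicomputable and 2-tame, with support $\Sigma^*$. Corollary 18 gives schemes of order at most two for them, with start symbols $S_g$ and $S_h$. Take $S=S_g+(-1)\,S_h$. ∎

These results describe the coefficients of linear resource terms over a word signature. We have not characterized the joint behaviour of the non-linear coefficients at arbitrary types.
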